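\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\eps{\varepsilon}
\newcommand\Tm{T_{\mathrm{max}}}
\newcommand\jb[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Global solutions of the Euler--Korteweg system]{Global smooth solutions with finite mass and vorticity for the Euler--Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler--Korteweg system on $\R^N$, $N\ge1$, with pressure $\rho^\gamma/\gamma$, $\gamma>1$, and capillarity $\eps^2\rho^\kappa$, $\kappa\ge-1$. If the initial density behaves like $\jb x^{-n}$, $n>N$, and the initial velocity expands fast enough, then the solution is smooth for all positive times. The flow need not be irrotational. We describe its behavior as $t\to\infty$, and we show that it converges to the solution of the Euler equations at the rate $\eps^2$, uniformly in time. The proof adapts the method of non-vanishing solutions of Cazenave and Naumkin. A polynomial lower bound on the density allows us to combine a degenerate energy of high order with scale-invariant estimates of low order.
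\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Euler--Korteweg system
\begin{equation}\label{EK}
\begin{cases}
\rho_t+\dv(\rho u)=0\\
u_t+u\cdot\nabla u+\rho^{\gamma-2}\nabla\rho=\eps^2\nabla\bigl(K(\rho)\Delta\rho+\frac12K'(\rho)|\nabla\rho|^2\bigr)\\
(\rho,u)(0)=(\rho_0,u_0)
\end{cases}
\end{equation}
on $\R^N$, $N\ge1$, where
\begin{equation}\label{par}
\gamma>1,\qquad K(\rho)=\rho^\kappa,\quad \kappa\ge-1,\qquad 0\le\eps\le1 .
\end{equation}
The case $\kappa=0$ is the classical model of a capillary fluid, $\kappa=-1$ is quantum hydrodynamics, and $\eps=0$ gives the isentropic Euler equations.

The theory of smooth solutions of~\eqref{EK} has been developed for densities that stay away from zero. Local well-posedness is due to Benzoni-Gavage, Danchin and Descombes~\cite{BDD}. Audiard and Haspot~\cite{AH} proved that small irrotational perturbations of a constant state are global when $N\ge3$. In the presence of vorticity, the best result we know is a lower bound on the lifespan in terms of the rotational part of the data, due to Audiard~\cite{A}. The limit $\eps\to0$ has been justified on bounded time intervals, see~\cite{Gre,AV}.

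These results do not apply to a fluid of finite mass. As $\rho\to0$, the dispersion degenerates if $\kappa>-1$, and the capillary force is singular if $\kappa=-1$. (See the discussion of vacuum in~\cite{CDS}.) Irrotational flows with $\kappa=-1$ can be studied through the nonlinear Schr\"odinger equation. This gives global weak solutions~\cite{AM}, and information on their large time behavior~\cite{CCH}. Other weak solutions, which are not unique, come from convex integration~\cite{DFM}. For $\eps=0$, Serre~\cite{Se} and Grassin~\cite{Gra} constructed global smooth expanding solutions. They estimate the sound speed in Sobolev spaces, which does not control the capillary force near vacuum.

To our knowledge, two basic questions have thus remained open for $\eps>0$. Does~\eqref{EK} have global smooth solutions with nonzero vorticity, apart from special ones such as steady or explicit flows? Does it have global smooth solutions of finite mass when no Schr\"odinger equation is available, for instance when $K$ is constant? We answer both questions positively, in the whole range~\eqref{par}.

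Let $\jb x=(1+|x|^2)^{1/2}$. For a function $\ell$ and a vector field $v$, we set
\[
[\ell]_k=\sum_{i=1}^k\|\jb\cdot^{i}\nabla^i\ell\|_{L^\infty},\qquad
\|v\|_k=\sum_{i=0}^k\|\jb\cdot^{i-1}\nabla^iv\|_{L^\infty}.
\]
We fix a real number $n$ and two odd integers $m,J$ with
\begin{equation}\label{nmJ}
n>N,\qquad m>\frac N2+7,\qquad J\ge2m+\frac n2,
\end{equation}
and we put
\begin{equation}\label{abn}
\alpha=\frac{\gamma-1}2,\qquad\beta=\frac{\kappa+1}2,\qquad\nu=\min\{1,N\alpha\}.
\end{equation}
We consider a smooth function $\rho_0>0$ and a smooth vector field $w_0$ such that $[\log\rho_0]_k+\|w_0\|_k<\infty$ for all $k$, and such that, for some $M_0\ge1$,
\begin{gather}
\|\log(\jb\cdot^n\rho_0)\|_{L^\infty}+[\log\rho_0]_{J+1}+\|w_0\|_J\le M_0,\label{H1}\\
\operatorname{dist}\bigl(\operatorname{Sp}\nabla w_0(x),(-\infty,0]\bigr)\ge M_0^{-1}\quad\text{for all }x\in\R^N.\label{H2}
\end{gather}
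Here $\operatorname{Sp}$ denotes the spectrum, and~\eqref{H2} is the expansion condition of~\cite{Gra}. We prove the following two theorems.

\begin{thm}\label{T1}
Assume~\eqref{par} and~\eqref{nmJ}, and let $\rho_0,w_0$ be as above. There exist $b_0\ge1$ and $C$, depending only on $N,\gamma,\kappa,n,m,J,M_0$, with the following property. If $b\ge b_0$ and $u_0=bw_0$, then~\eqref{EK} has a unique solution $(\rho,u)\in C^\infty([0,\infty)\times\R^N)$ such that $\rho>0$ and $[\log\rho]_3+\|u\|_1$ is bounded on bounded time intervals. Moreover, there exists $\rho_\infty\in C^1(\R^N)$ such that, with $\lambda=1+bt$,
\begin{gather}
C^{-1}\le\lambda^N\jb y^n\rho(t,\lambda y)\le C,\qquad
\jb y^n|\lambda^N\rho(t,\lambda y)-\rho_\infty(y)|\le C\lambda^{-\nu},\label{T1a}\\
C^{-1}\|\curl u_0\|_{L^\infty}\le\lambda^2\|\curl u(t)\|_{L^\infty}\le C\|\curl u_0\|_{L^\infty}\label{T1b}
\end{gather}
for all $t\ge0$ and $y\in\R^N$. Finally, let
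\[
V(t,y)=\lambda\,(u(t,\lambda y)-by),\qquad\Gamma(t)=\int_0^t(1+b\tau)^{-N(\gamma-1)}d\tau .
\]
If $\gamma>1+\frac1N$, then $V(t)$ converges locally uniformly as $t\to\infty$. If $\gamma\le1+\frac1N$, then
\begin{equation}\label{T1c}
\Gamma(t)^{-1}V(t)\mathop{\longrightarrow}_{t\to\infty}-\rho_\infty^{\gamma-2}\nabla\rho_\infty\quad\text{locally uniformly.}
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Under the assumptions of Theorem~$\ref{T1}$, fix $b\ge b_0$ and denote the solution by $(\rho^\eps,u^\eps)$. Then
\begin{equation}\label{T2a}
\|\rho^\eps(t)-\rho^0(t)\|_{L^1}+(1+bt)^\nu\|\sqrt{\rho^\eps(t)}\,(u^\eps(t)-u^0(t))\|_{L^2}\le C\eps^2
\end{equation}
for all $t\ge0$ and $0\le\eps\le1$.
\end{thm}

\begin{rem}
Let us comment on these statements.
\begin{enumerate}[{\rm (i)}]
\item The density is not assumed to be small, and no symmetry is imposed. The mass is finite, and so is the energy if $n>N+2$.
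\item One may take for $\rho_0$ any positive function of the form $c_0\jb x^{-n}+\varphi$ with $c_0>0$ and $\varphi\in{\mathcal S}(\R^N)$. Condition~\eqref{H2} holds if $\nabla w_0+\nabla w_0^T$ is uniformly positive. Thus $w_0$ may be the sum of $x$, of an arbitrary rigid rotation field, and of any Schwartz vector field with small gradient.
\item Local existence with vacuum at infinity holds without~\eqref{H2} and for every $b$, see Proposition~\ref{ploc}.
\item If $\kappa=-1$ and $u=\nabla\phi$, then for a suitable normalization of $\phi$ the function $\Psi=\sqrt\rho\,e^{i\phi/2\eps}$ solves a defocusing Schr\"odinger equation with nonlinearity $|\Psi|^{2(\gamma-1)}\Psi$. In this special case, non-vanishing solutions with an expanding quadratic phase were constructed in~\cite{CN1} for $\gamma>1+\frac1N$ and in~\cite{CN2} for $\gamma=1+\frac1N$. The logarithm in $\Gamma$ then corresponds to the phase correction of~\cite{CN2}. For $\gamma<1+\frac1N$, see~\cite{KM,SW} for the final state problem.
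\end{enumerate}
\end{rem}

\begin{rem}
The following questions are left open.
\begin{enumerate}[{\rm (i)}]
\item We do not treat $\gamma=1$, for which the time interval in~\eqref{PC} below becomes infinite, nor $\kappa<-1$.
\item The polynomial lower bound on $\rho_0$ is essential in our proof. We do not know what happens for Gaussian or compactly supported densities.
\item Our solutions are global because they expand. The results say nothing about rotational perturbations of a constant state.
\end{enumerate}
\end{rem}

Our method comes from the work of Cazenave and Naumkin~\cite{CN1,CN2} on the Schr\"odinger equation. They avoid the singularity of the nonlinearity at zero by propagating a lower bound $\jb x^{-n}$, in a space where low derivatives carry strong weights and high derivatives carry weak ones. They then compactify time by the pseudo-conformal transformation and, in~\cite{CN2}, absorb a non-integrable coefficient by letting certain norms grow. We use these ideas for a quasilinear system. (For weighted spaces in one-dimensional degenerate dispersive problems, see also~\cite{GHM}.)

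With $\lambda=1+bt$, we write
\begin{equation}\label{PC}
\rho(t,x)=\lambda^{-N}e^{\ell(s,y)},\quad u(t,x)=by+b\lambda^{-\nu}v(s,y),\quad y=\frac x\lambda,\quad s=\frac{1-\lambda^{-\nu}}\nu ,
\end{equation}
so that $0\le s<\frac1\nu$. For $\nu=1$ this is the pseudo-conformal transformation; changes of variables of this kind were used for the Euler equations in~\cite{Se}. Since $\partial_t+u\cdot\nabla_x=b\lambda^{-1-\nu}(\partial_s+v\cdot\nabla_y)$, system~\eqref{EK} becomes
\begin{equation}\label{S}
\begin{cases}
\ell_s+v\cdot\nabla\ell+\dv v=0\\
v_s+v\cdot\nabla v+\mu v+c^2\nabla\ell=\nabla Q
\end{cases}
\end{equation}
where
\[
Q=a^2\bigl(\Delta\ell+(\beta+\tfrac12)|\nabla\ell|^2\bigr),\qquad c=p(s)e^{\alpha\ell},\qquad a=q(s)e^{\beta\ell},
\]
and
\begin{equation}\label{coef}
\mu=(1-\nu)\lambda^\nu,\qquad p=b^{-1}\lambda^{\nu-N\alpha},\qquad q=\eps b^{-1}\lambda^{\nu-1-N\beta}.
\end{equation}
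When $\nu<1$, we let the pseudo-conformal velocity $V=b\lambda^{1-\nu}v$ grow. One exponent replaces the cascade of~\cite{CN2}, because we put the pressure into the energy. The coefficient $\mu$ is not integrable, but it has the good sign. Note that~\eqref{EK} is itself of the form~\eqref{S}, with $(s,y)=(t,x)$, $(\ell,v)=(\log\rho,u)$ and $(\mu,p,q)=(0,1,\eps)$.

The main difficulty is to estimate~\eqref{S}. As in~\cite{BDD}, energy estimates of order $j$ lose a derivative unless they carry the weight $e^{(1+\beta j)\ell}$. Here this weight tends to zero at infinity, so the energy cannot control the coefficients of the equations. We therefore add a scale-invariant estimate of order $m$. It does lose a derivative, and the lower bound on the density allows us to recover this derivative from the energy of order $J$.

The paper is laid out as follows. Section~\ref{sW} contains the weighted inequalities, and Section~\ref{sE} the energy estimate. Local and global existence are proved in Section~\ref{sX}. In Section~\ref{sA} we study the limits $s\uparrow\frac1\nu$ and $\eps\downarrow0$. Theorems~\ref{T1} and~\ref{T2} are deduced in Section~\ref{sP}.

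\section{Estimates in weighted spaces}\label{sW}

In this section and the next, $\mu,p,q$ are any smooth functions on an interval $[0,T)$ such that
\begin{equation}\label{mono}
\mu\ge0,\qquad 0\le p,q\le1,\qquad p'\le0,\qquad q'\le0 .
\end{equation}
The functions~\eqref{coef} satisfy~\eqref{mono} if $b\ge1$. We set
\[
D=\partial_s+v\cdot\nabla,\qquad\sigma=e^\ell,\qquad F=\nabla Q-c^2\nabla\ell,\qquad B_z=B(z,\tfrac12\jb z).
\]
For $j\ge m$ we define
\begin{gather*}
d_j=|\nabla^jv|^2+c^2|\nabla^j\ell|^2+a^2|\nabla^{j+1}\ell|^2,\\
X_j(z)^2=\jb z^{2j-2-N}\int_{B_z}d_j\,dy,\qquad E_j^2=\int_{\R^N}\sigma^{1+\beta j}d_j\,dy ,
\end{gather*}
and we let
\[
\cA=\sup_y\max\{\ell,\,-\ell-n\log\jb y\}+[\ell]_2+\|v\|_1,\qquad \cB=[\ell]_6+\sup_zX_m(z).
\]
A smooth solution of~\eqref{S} on $[0,T)$ is called \emph{regular} if $\cA$, $\cB$ and each $E_j$, $j\ge m$, are bounded on compact subintervals.

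For the rest of this section, we fix the time and suppose $\cA\le M$. In particular,
\begin{equation}\label{low}
e^{-M}\jb y^{-n}\le\sigma\le e^M .
\end{equation}
The constants denoted by $C$, or implicit in $\approx$, may depend on $M$, on the fixed parameters and on the number of derivatives. They never depend on $z,\mu,p,q$.

Given $z$, let $R=\jb z$ and define on $B=B(0,\frac12)$
\begin{equation}\label{resc}
\tilde\ell=\ell(z+R\,\cdot),\quad\tilde v=R^{-1}v(z+R\,\cdot),\quad\tilde c=R^{-1}c(z+R\,\cdot),\quad\tilde a=R^{-2}a(z+R\,\cdot).
\end{equation}
This rescaling preserves~\eqref{S}, with $p,q$ replaced by $p/R$, $q/R^2$, and $X_j(z)^2=\int_B\tilde d_j$. Since $\frac R2\le\jb y\le\frac{3R}2$ on $B_z$, the functions $\tilde v,\nabla\tilde v,\nabla\tilde\ell,\nabla^2\tilde\ell$ are bounded by $C$ on $B$. It follows that $\sigma\approx\sigma(z)$ on $B_z$, and that on $B$
\[
\tilde c\approx\tilde c(0)\le C,\qquad\tilde a\approx\tilde a(0)\le\vartheta(z)\le C,\qquad\text{where }\vartheta(z)=\sigma(z)^\beta\jb z^{-2}.
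\]
Since $\|G\|_{H^k(B)}\le C(\|G\|_{L^\infty(B)}+\|\nabla^kG\|_{L^2(B)})$, we have
\begin{equation}\label{Xeq}
1+X_j(z)\approx1+\|\tilde v\|_{H^j(B)}+\tilde c(0)\|\nabla\tilde\ell\|_{H^{j-1}(B)}+\tilde a(0)\|\nabla\tilde\ell\|_{H^j(B)}.
\end{equation}
By interpolation of Sobolev norms, for $m\le j_1<j<j_2$,
\begin{equation}\label{conv}
1+X_j\le C(1+X_{j_1})^{\frac{j_2-j}{j_2-j_1}}(1+X_{j_2})^{\frac{j-j_1}{j_2-j_1}} .
\end{equation}

To pass from local to global quantities, we set
\[
\omega_j(z)=\sigma(z)^{1+\beta j}\jb z^{2-2j},\qquad\text{so that }\int_{\R^N}\omega_j\le C .
\]
If $\frac18\le\varrho\le\frac12$, then the set of $z$ such that $|y-z|<\varrho\jb z$ has measure $\approx\jb y^N$. Hence Fubini's theorem gives, for every $G\ge0$,
\begin{equation}\label{avg}
\int\sigma^{1+\beta j}G\,dy\approx\int\omega_j(z)\Bigl(\jb z^{2j-2-N}\int_{B(z,\varrho\jb z)}G\,dy\Bigr)dz .
\end{equation}
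In particular, $E_j^2\approx\int\omega_jX_j^2$.

\begin{prop}\label{pW}
If $\cA\le M$, then
\begin{gather}
\|v\|_7\le C(1+\sup_zX_m(z)),\label{W1}\\
1+E_j^2\le C(1+E_{j-1})(1+E_{j+1})\quad\text{for }j>m,\label{W2}\\
\vartheta(z)X_{m+1}(z)\le C(1+X_m(z)+E_J)\quad\text{for }z\in\R^N.\label{W3}
\end{gather}
\end{prop}

\begin{proof}
Estimate~\eqref{W1} follows from~\eqref{Xeq} and the embedding $H^m(B)\subset W^{7,\infty}(B)$. Since $\omega_j^2=\omega_{j-1}\omega_{j+1}$, estimate~\eqref{W2} follows from~\eqref{conv} and the Cauchy--Schwarz inequality. Next, \eqref{conv} yields
\[
\vartheta X_{m+1}\le C(1+X_m)^{1-\frac1{J-m}}\bigl[\vartheta^{J-m}(1+X_J)\bigr]^{\frac1{J-m}} .
\]
We have $X_J(z)\le CR^{J-1-\frac N2}\sigma(z)^{-\frac{1+\beta J}2}E_J$. Therefore, by~\eqref{low} and~\eqref{nmJ},
\[
\vartheta^{J-m}X_J\le C\sigma(z)^{\beta(\frac J2-m)}\,\sigma(z)^{-\frac12}R^{2m-J}E_J\le CR^{\frac n2+2m-J}E_J\le CE_J .
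\]
Young's inequality now gives~\eqref{W3}.
\end{proof}

\begin{rem}
The derivative that is lost at order $m$ will come with the factor $\vartheta$. For $J$ large, each derivative between $m$ and $J$ costs only about $\vartheta^{-1/2}$. The surplus pays for the factor $\sigma^{-1/2}$, provided this factor grows at most polynomially. This is how the lower bound enters, and~\eqref{W3} plays the role of the decreasing weights in the space of~\cite{CN1}.
\end{rem}

We shall also use Moser's inequality. Given functions $G_1,G_2,\dots$ bounded by $C$ on $B$, we write $\cP_k(G_1,G_2,\dots)$ for any finite sum of terms of the following form: a function bounded by $C$, times a product of derivatives of components of the $G_i$, with at most $k$ derivatives in total. The Gagliardo--Nirenberg and H\"older inequalities give
\begin{equation}\label{moser}
\|\cP_k(G_1,G_2,\dots)\|_{L^2(B)}\le C\Bigl(1+\sum_i\|\nabla^kG_i\|_{L^2(B)}\Bigr).
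\end{equation}

\section{An energy estimate}\label{sE}

Let $j=2k+1\ge m$ be odd. We denote by $\Omega=\curl v$ the matrix $\Omega_{il}=\partial_lv_i-\partial_iv_l$, so that $\Delta v=\nabla\dv v+\dv\Omega$. We set
\begin{gather*}
g=\nabla\ell,\qquad h=\Delta^kg,\qquad\eta=\dv h,\qquad\zeta=\nabla^{j-1}\Omega,\\
\xi=\Delta^{k-1}\dv\Omega,\qquad\psi=\Delta^k\dv v+g\cdot\xi .
\end{gather*}
The term $g\cdot\xi$ removes a loss of one derivative caused by the vorticity. It replaces the second gauge of~\cite{BDD}. With $W=\sigma^{1+\beta j}$ and $r=1+\beta(j+2)$, we define
\begin{align*}
\cE&=\psi^2+|\zeta|^2+c^2|h|^2+a^2\eta^2,\\
\cF&=\cE v+2c^2\psi h-2a^2\bigl(\psi\nabla\eta-\eta\nabla\psi+(r-1)\psi\eta g\bigr).
\end{align*}

\begin{prop}\label{pE}
Let $(\ell,v)$ be a smooth solution of~\eqref{S} with $\cA\le M$. There exists $\cG\ge0$ such that
\begin{equation}\label{E0}
\partial_s(W\cE)+\dv(W\cF)\le W\cG ,
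\end{equation}
and for every $z$, with $R=\jb z$,
\begin{gather}
R^{2j-2-N}\int_{B_z}(\cE+\cG)\le C(1+X_j(z))^2,\label{E1}\\
R^{2j-3-N}\int_{B_z}|\cF|\le C(1+X_j(z))\bigl(1+X_j(z)+\vartheta(z)X_{j+1}(z)\bigr),\label{E2}\\
\int_{B(z,R/8)}d_j\le CR^{N+2-2j}+C\int_{B(z,R/4)}\cE .\label{E3}
\end{gather}
\end{prop}

\begin{proof}
We introduce
\begin{align*}
\cR_1&=(D+\mu)\zeta,\\
\cR_2&=(D+\mu)\psi+c^2\eta-a^2(\Delta\eta+(2r-1)g\cdot\nabla\eta),\\
\cR_3&=c\,(Dh+\nabla\psi),\\
\cR_4&=a\,(D\eta+\Delta\psi+g\cdot\nabla\psi),
\end{align*}
and we first prove~\eqref{E0} with $\cG=C(\cE+\sum|\cR_i|^2)$. We have $DW+W\dv v=-\beta jW\dv v$. By~\eqref{mono}, we also have $D(c^2)\le Cc^2$ and $D(a^2)\le Ca^2$. Since $\mu\ge0$, it follows that
\begin{align*}
\partial_s(W\cE)+\dv(W\cE v)\le{}& CW\Bigl(\cE+\sum|\cR_i|^2\Bigr)-2Wc^2\dv(\psi h)\\
&+2Wa^2\bigl[\psi\Delta\eta-\eta\Delta\psi+(2r-1)\psi\,g\cdot\nabla\eta-\eta\,g\cdot\nabla\psi\bigr].
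\end{align*}
The pressure term equals $-2\dv(Wc^2\psi h)+O(W\cE)$, because $c|g|\le C$. Next, $Wa^2=q^2\sigma^r$ and $\nabla\sigma^r=r\sigma^rg$. So the last term equals
\[
2\dv\bigl(Wa^2(\psi\nabla\eta-\eta\nabla\psi)\bigr)+2(r-1)Wa^2g\cdot\nabla(\psi\eta).
\]
The second of these two terms is
\[
2(r-1)\dv(Wa^2\psi\eta g)-2(r-1)Wa^2(\dv g+r|g|^2)\psi\eta ,
\]
and $a(|\nabla g|+|g|^2)\le C$. This proves~\eqref{E0}.

Under the rescaling~\eqref{resc}, the quantities $\cE$, $\cG$, $d_j$ are multiplied by $R^{2j-2}$, and $\cF$ by $R^{2j-3}$. Thus it suffices to prove~\eqref{E1}--\eqref{E3} for the rescaled functions on $B$, with $R=1$. We drop the tildes and put $f=\nabla v$. The functions $v,f,g,\nabla g,c,a$ are bounded by $C$. By~\eqref{moser}, all the expressions
\begin{equation}\label{adm}
\cP_{j-1}(f),\qquad c\,\cP_{j-1}(f,g),\qquad a\,\cP_{j-1}(f,\nabla g),\qquad a\,\cP_j(g)
\end{equation}
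are bounded in $L^2(B)$ by $C(1+X_j)$. The functions $\psi,\zeta,ch,a\eta$ are of this form. So~\eqref{E1} follows if we show that each $\cR_i$ is a sum of terms~\eqref{adm}.

Since $F$ is a gradient, $(D+\mu)\Omega$ is a quadratic form in $f$. Differentiating, we get $\cR_1=\cP_{j-1}(f)$ and $(D+\mu)\xi=\cP_{j-2}(f)$. Moreover $Dg=\cP_1(f)$, so that
\begin{equation}\label{r1}
(D+\mu)(g\cdot\xi)=\cP_{j-1}(f).
\end{equation}

We now apply $\Delta^k\dv$ to the second equation in~\eqref{S}, and obtain
\begin{equation}\label{r2}
(D+\mu)\Delta^k\dv v+\Delta^k\dv(c^2g)-\Delta^{k+1}Q=\cP_{j-1}(f).
\end{equation}
Since $\nabla c^2=2\alpha c^2g$, we have $\Delta^k\dv(c^2g)=c^2\eta+c^2\cP_{j-1}(g)$. Similarly, $\Delta^{k+1}Q$ is $a^2$ times a sum of products of $i\ge1$ factors $g$, carrying $j+3-i$ derivatives in total.
\begin{itemize}
\item The only term with $i=1$ is $\Delta\eta$.
\item The terms with $i\ge3$ are $\cP_j(g)$.
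\item The terms with $i=2$ in which both factors are differentiated are $\cP_{j-1}(\nabla g)$.
\item Two terms remain. When exactly one derivative falls on $a^2$ in $\Delta^{k+1}(a^2\dv g)$, we get $4\beta(k+1)g\cdot\nabla\eta$. When all derivatives fall on one factor of $(\beta+\frac12)|g|^2$, we get $(2\beta+1)g\cdot\nabla\eta$.
\end{itemize}
Since $4\beta(k+1)+2\beta+1=2r-1$, we deduce from~\eqref{r1} and~\eqref{r2} that $\cR_2$ has the required form.

Applying $\nabla\Delta^k$ to the first equation in~\eqref{S} gives $Dh+\nabla\Delta^k\dv v=\cP_{j-1}(f,g)$. As $\nabla(g\cdot\xi)=\cP_{j-1}(f)$, we obtain $\cR_3=c\,\cP_{j-1}(f,g)$.

Applying $\Delta^{k+1}$ to the same equation, and keeping the term in which all derivatives fall on $v$, gives
\[
D\eta+\Delta^{k+1}\dv v+g\cdot\Delta^{k+1}v=\cP_{j-1}(f,\nabla g).
\]
On the other hand, $\Delta^{k+1}v=\nabla\Delta^k\dv v+\Delta\xi$, so that
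\[
\Delta\psi+g\cdot\nabla\psi-\Delta^{k+1}\dv v-g\cdot\Delta^{k+1}v=2\nabla g:\nabla\xi+\Delta g\cdot\xi+g\cdot\nabla(g\cdot\xi).
\]
The right-hand side is $\cP_{j-1}(f,\nabla g)$. Hence $\cR_4=a\,\cP_{j-1}(f,\nabla g)$, and~\eqref{E1} is proved.

To prove~\eqref{E2}, we note that
\[
|\cF|\le C\cE+C\vartheta(z)\,\cE^{1/2}(a|\nabla\eta|+|\nabla\psi|),
\]
and that $\|a\nabla\eta\|_{L^2(B)}+\|\nabla\psi\|_{L^2(B)}\le C(1+X_{j+1})$ by~\eqref{Xeq}.

Finally, let $B'=B(0,\frac14)$ and $I=1+\|\cE\|_{L^1(B')}^{1/2}$. Since $\Omega$ is bounded, $\|\Omega\|_{H^{j-1}(B')}\le CI$, and therefore $\|\Delta^k\dv v\|_{L^2(B')}\le CI$. It follows that
\[
\Delta^{k+1}v=\nabla\Delta^k\dv v+\Delta^k\dv\Omega
\]
is bounded by $CI$ in $H^{-1}(B')$. By interior elliptic regularity, $v$ is bounded by $CI$ in $H^j(B(0,\frac18))$. We also apply interior regularity to $\Delta^kg=h$ and to $\Delta^{k+1}(\ell-\ell(0))=\eta$, and multiply the resulting estimates by $c(0)$ and $a(0)$, respectively. This proves~\eqref{E3}.
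\end{proof}

We can now show that $\cA$ controls all the other norms. From here on, $\chi\in C_c^\infty(B)$ is a fixed function with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac14)$.

\begin{prop}\label{pA}
Let $M,T_0>0$. There exist constants $C$, $C_j$, independent of $\mu,p,q$, with the following property. Let $(\ell,v)$ be a regular solution of~\eqref{S} on $[0,T)$, $T\le T_0$, such that $\cB(0)+E_J(0)\le M$ and $\cA\le M$ on $[0,T)$. Then, for $0\le s\le s'<T$,
\begin{gather}
E_j(s)\le C_j(1+E_j(0))\quad\text{for all odd }j\ge m,\label{A1}\\
\cB(s)+\|v(s)\|_7\le C,\qquad\|F(s)\|_3\le C(p(s)^2+q(s)^2),\label{A2}\\
\cA(s')\le\cA(s)+C(s'-s).\label{A3}
\end{gather}
\end{prop}

\begin{proof}
Let $j\ge m$ be odd and $I=\int W\cE$. By~\eqref{avg}, \eqref{E1} and~\eqref{E3},
\[
1+I\approx1+E_j^2,\qquad\int W\cG\le C(1+E_j^2).
\]
Since $\omega_j\vartheta^2\le C\omega_{j+1}$, we deduce from~\eqref{avg} and~\eqref{E2} that
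\[
\int\jb y^{-1}W|\cF|\le C(1+E_j^2+E_{j+1}^2),
\]
which is locally bounded in time. We multiply~\eqref{E0} by $\chi(y/\Lambda)$, integrate, and let $\Lambda\to\infty$. The flux term tends to zero by dominated convergence, so $I(s)\le I(0)+C\int_0^s(1+I)$. This proves~\eqref{A1}. In particular, $E_J\le C$.

Next, we take $j=m$, fix $z$, and set
\[
I_z(s)=\frac{R^{2m-2-N}}{W(0,z)}\int\chi\Bigl(\frac{y-z}R\Bigr)W\cE\,dy,\qquad X(s)=\sup_zX_m(s,z).
\]
We have $|\ell_s|=|v\cdot\nabla\ell+\dv v|\le C$, so $W(s,y)\approx W(0,z)$ for $y\in B_z$. By~\eqref{E0}--\eqref{E2} and~\eqref{W3},
\[
I_z(0)\le C,\qquad I_z'\le C(1+X_m)(1+X_m+\vartheta X_{m+1})\le C(1+X^2).
\]
Each $B_z$ is covered by a bounded number of balls $B(z',\frac18\jb{z'})$ with $z'\in B_z$. Therefore~\eqref{E3} gives
\[
X(s)^2\le C+C\sup_zI_z(s)\le C+C\int_0^sX^2 .
\]
Thus $X\le C$, and $\|v\|_7\le C$ by~\eqref{W1}.

The remaining estimates are obtained along the trajectories of $v$, which are globally defined because $|v|\le M\jb y$. We have
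\begin{equation}\label{Dl}
|D\ell|+|D\log\jb y|\le C\|v\|_1 .
\end{equation}
Differentiating the first equation in~\eqref{S}, we find
\[
|D(\jb y^i\nabla^i\ell)|\le C\|v\|_7(1+[\ell]_6),\qquad1\le i\le6 .
\]
Gronwall's lemma yields $[\ell]_6\le C$. Together with $\sigma\le C$, this gives the bound on $F$ in~\eqref{A2}. Finally, $(D+\mu)(\jb y^{-1}v)$ and $(D+\mu)\nabla v$ are bounded by $C$. As $\mu\ge0$, each of the terms that make up $\cA$ increases at a bounded rate, which is~\eqref{A3}.
\end{proof}

Observe that every regular solution satisfies~\eqref{A3} on compact intervals, with a constant that depends on the solution. This justifies the continuity arguments below.

\section{Local and global existence for~\eqref{EK}}\label{sX}

We begin with uniqueness, which follows from an estimate of relative energy type (compare~\cite{GLT}).

\begin{prop}\label{pU}
Suppose $\log(\jb\cdot^n\rho_0)\in L^\infty$. Then~\eqref{EK} has at most one smooth solution on $[0,T]$ such that $\rho>0$ and $[\log\rho]_3+\|u\|_1$ is bounded.
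\end{prop}

\begin{proof}
Let $(\ell_1,v_1)$ and $(\ell_2,v_2)$ be two solutions, written in the form~\eqref{S} with $(\mu,p,q)=(0,1,\eps)$. Set $\ell=\ell_1-\ell_2$ and $v=v_1-v_2$, and let $D,\sigma,c,a$ refer to the first solution. By~\eqref{Dl}, the functions $\ell_i+n\log\jb y$ are bounded. Hence $\ell$ is bounded and $\sigma\le C\jb y^{-n}$. Since $Dv=-v\cdot\nabla v_2+F_1-F_2=O(|v|+1)$ and $v(0)=0$, the field $v$ is bounded too. Let
\[
\Pi=\sigma^{-1}\dv(\sigma a^2\nabla\ell),\qquad\Theta=\sigma^{-1}\dv(\sigma v).
\]
Direct calculations give $D\ell=-\Theta+v\cdot\nabla\ell$ and
\[
Q_1-Q_2=\Pi-(\beta+\tfrac12)a^2|\nabla\ell|^2+a^2(1-e^{-2\beta\ell})\bigl(\Delta\ell_2+(\beta+\tfrac12)|\nabla\ell_2|^2\bigr).
\]
Since $\nabla v_i$ and the derivatives of $\ell_i$ of orders $1$ to $3$ are bounded, it follows that
\begin{align*}
Dv&=-c^2\nabla\ell+\nabla\Pi+O\bigl(|v|+(c^2+a^2)|\ell|+a^2|\nabla\ell|\bigr),\\
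D\ell&=-\dv v+O(|v|),\\
D\nabla\ell&=-\nabla\Theta+O(|v|+|\nabla\ell|).
\end{align*}
Therefore $S=\int\sigma(|v|^2+(c^2+a^2)\ell^2+a^2|\nabla\ell|^2)$ satisfies
\[
S'\le CS-2\int\sigma\bigl(c^2\dv(\ell v)+a^2\ell\dv v\bigr)+2\int\sigma(v\cdot\nabla\Pi-a^2\nabla\ell\cdot\nabla\Theta).
\]
After integration by parts, the first integral is $O(S)$, and the second one equals $\int\sigma(-\Theta\Pi+\Pi\Theta)=0$. These calculations are justified by inserting $\chi(y/\Lambda)$, since all the fluxes are $O(\jb y\sigma)$ and $\sigma\in L^1$. As $S(0)=0$, we conclude that $S\equiv0$.
\end{proof}

To construct solutions, we use the following result of~\cite{BDD}. (See also the version recalled in~\cite[Section~1]{A}.) \emph{Let $\eps>0$, $\bar\rho>0$ and $k>\frac N2+1$. If $(\rho_0-\bar\rho,u_0)\in H^{k+1}\times H^k$ and $\inf\rho_0>0$, then~\eqref{EK} has a unique maximal solution with $(\rho-\bar\rho,u)\in C([0,T^\ast),H^{k+1}\times H^k)$ and $\inf\rho(t)>0$. If $T^\ast<\infty$, then $\|\rho\|_{W^{2,\infty}}+\|1/\rho\|_{L^\infty}+\|\nabla u\|_{L^\infty}$ is unbounded on $[0,T^\ast)$.} In particular, $T^\ast$ does not depend on $k$.

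\begin{prop}\label{ploc}
Let $0<\eps\le1$ and $(\mu,p,q)=(0,1,\eps)$. For every $M$ there exists $T_1>0$ with the following property. If $(\ell_0,v_0)$ is smooth, all its norms $E_j$ are finite, and
\[
\|\ell_0+n\log\jb\cdot\|_{L^\infty}+\cA+\cB+E_J\le M,
\]
then~\eqref{S} has a regular solution on $[0,T_1)$ with this initial value. It extends to a maximal regular solution on $[0,\Tm)$. If $\Tm<\infty$, then $\cA+\cB+E_J$ is unbounded on $[0,\Tm)$.
\end{prop}

\begin{proof}
For $\Lambda\ge1$, let $\chi_\Lambda=\chi(\cdot/\Lambda)$ and
\[
\ell_0^\Lambda=\chi_\Lambda(\ell_0+n\log\Lambda)-n\log\Lambda,\qquad v_0^\Lambda=\chi_\Lambda v_0 .
\]
If $B_z$ does not meet the annulus $\frac\Lambda4\le|y|\le\frac\Lambda2$, then on $B_z$ these data are either unchanged or constant. If it does, then $\jb z\approx\Lambda$, the functions $\ell_0+n\log\Lambda$ and $\ell_0^\Lambda-\ell_0$ are bounded by $C$ on $B_z$, and the rescaled cut-off has bounded derivatives. Hence $X_j^\Lambda(z)\le C(1+X_j(z))$ by~\eqref{Xeq}. It follows that the truncated data satisfy
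\[
\cA+\cB+E_J\le M',\qquad E_j^\Lambda\le C_j(1+E_j),
\]
where $M'$ and $C_j$ do not depend on $\Lambda$. Let $(\rho,u)$ be the corresponding solution given by~\cite{BDD}, with $\bar\rho=\Lambda^{-n}$, and let $T^\ast$ be its lifespan.

We claim that this solution is regular. On a compact subinterval of $[0,T^\ast)$, the function $Z=(\rho-\bar\rho,u)$ is bounded in every Sobolev space. With $G(\rho)=\rho^{\gamma-1}/(\gamma-1)$, we have the conservation law $\partial_t\mathcal H+\dv\mathcal J=0$, where
\begin{align*}
\mathcal H&=\frac12\rho|u|^2+\frac{\eps^2}2K(\rho)|\nabla\rho|^2+\int_{\bar\rho}^\rho(G(\tau)-G(\bar\rho))\,d\tau,\\
\mathcal J&=\Bigl(\frac12|u|^2+G(\rho)-G(\bar\rho)-Q\Bigr)\rho u+\eps^2K(\rho)\dv(\rho u)\nabla\rho .
\end{align*}
Thus $|Z|^2\le C\mathcal H$ and $|\mathcal J|\le C\sum_{i\le2}|\nabla^iZ|^2$, with constants that depend on the solution. Suppose that $\jb y^\theta Z$ is bounded in $L^2$ for some $\theta\ge0$. By interpolation with the Sobolev bounds, $\jb y^{\theta-1/4}\nabla^iZ$ is bounded in $L^2$ for every $i$. We test the conservation law against $\min\{\jb y,\Lambda'\}^{2\theta+1/2}$, whose gradient is $O(\jb y^{2\theta-1/2})$, and let $\Lambda'\to\infty$. Since $\mathcal H(0)$ has compact support, $\jb y^{\theta+1/4}Z$ is bounded in $L^2$. By induction, $Z$ is bounded in ${\mathcal S}(\R^N)$, which proves the claim.

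We apply Proposition~\ref{pA} with $M'+1$ in place of $M$ and $T_0=1$. By~\eqref{A3} and a continuity argument, $\cA\le M'+1$ on $[0,\min\{T^\ast,T_1\})$, where $T_1=\min\{1,\frac1{2C}\}$. On this interval $\rho$ is bounded away from zero by~\eqref{Dl}, and $\rho$, $\nabla\rho$, $\nabla^2\rho$, $\nabla u$ are bounded. Hence $T^\ast>T_1$.

By~\eqref{A1}, \eqref{A2} and~\eqref{W2}, the norms $\cA$, $\cB$, $E_j$ are bounded on $[0,T_1)$ independently of $\Lambda$. Using~\eqref{low} and the equations, we see that all space and time derivatives are bounded on compact sets. So a subsequence converges in $C^\infty_{\mathrm{loc}}$ as $\Lambda\to\infty$, and the limit is a regular solution by Fatou's lemma. The statements about the maximal solution follow from Proposition~\ref{pU}, from~\eqref{Dl}, and from the fact that $T_1$ depends only on $M$.
\end{proof}

We now turn to global existence.

\begin{prop}\label{pG}
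Let $\rho_0,w_0$ be as in Theorem~$\ref{T1}$. There exist $b_0\ge1$ and $C$, depending only on $M_0$ and the fixed parameters, with the following property. If $b\ge b_0$ and $0\le\eps\le1$, then system~\eqref{S} with coefficients~\eqref{coef} has a smooth solution on $[0,\frac1\nu)$ with initial value $(\log\rho_0,w_0-y)$, and
\begin{equation}\label{G}
\|\ell(s)+n\log\jb\cdot\|_{L^\infty}+[\ell(s)]_6+\|v(s)\|_7\le C,\qquad0\le s<\frac1\nu .
\end{equation}
\end{prop}

\begin{proof}
Suppose first $\eps>0$, and let $b\ge1$. The pair $(\log\rho_0,bw_0)$ satisfies $d_j\le C\jb y^{2-2j}$ for all $j$. So Proposition~\ref{ploc} gives a maximal regular solution $(\rho,u)$ of~\eqref{EK} on $[0,\Tm)$. On bounded intervals of $t$, the transformation~\eqref{PC} and its inverse preserve the boundedness of $\cA$, $\cB$ and $E_j$. Indeed, they consist of dilations, of multiplications by positive constants, and of additions of a constant to $\ell$ and of a linear field to $v$. We thus obtain a regular solution $(\ell,v)$ of~\eqref{S}, \eqref{coef} on an interval $[0,S)$ with $S\le\frac1\nu$. By~\eqref{H1},
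\[
\cA(0)+\cB(0)+E_J(0)\le M_1,
\]
where $M_1$ depends on $M_0$ but not on $b$ or $\eps$.

Let $M\ge M_1$ and suppose that $\cA\le M$ on $[0,S')$ for some $S'\le S$. We claim that there exists $M_2$, \emph{independent of $M$}, such that $\cA\le M_2$ on $[0,S')$ as soon as $b$ is large in terms of $M$.

Let $Y(s,x)$ be the flow of $v$, with $Y(0,x)=x$. By Proposition~\ref{pA} with $T_0=\frac1\nu$, we have $\|v\|_3\le C_M$ and $\|F\|_3\le C_Mb^{-2}$. Gronwall's lemma and the chain rule give
\[
C_M^{-1}\jb x\le\jb{Y}\le C_M\jb x,\qquad\|Y\|_3\le C_M,\qquad\|F\circ Y\|_3\le C_Mb^{-2}.
\]
Since $d\lambda/ds=\lambda^{1+\nu}$, we have $\frac d{ds}\lambda^{1-\nu}=\mu\lambda^{1-\nu}$. So the equation $(D+\mu)v=F$ reads
\begin{equation}\label{lag}
\partial_s(\lambda^{1-\nu}v\circ Y)=\lambda^{1-\nu}F\circ Y .
\end{equation}
Now $\lambda^{1-\nu}$ is nondecreasing, and $\int_0^s\lambda^{\nu-1}=1-\lambda^{-1}$. Integrating~\eqref{lag}, and then $\partial_sY=v\circ Y$, we obtain
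\begin{equation}\label{close}
\|v\circ Y-\lambda^{\nu-1}(w_0-x)\|_3+\|Y-\bar Y\|_3\le C_Mb^{-2},
\end{equation}
where $\bar Y=(1-\tau)x+\tau w_0(x)$ and $\tau=1-\lambda^{-1}\in[0,1)$. By~\eqref{H1} and~\eqref{H2}, the eigenvalues of $\nabla\bar Y$ have modulus at least
\[
\max\{\tau/M_0,\ 1-\tau-\tau M_0\},
\]
which is bounded below by a positive constant. By Cramer's rule, $(\nabla\bar Y)^{-1}$ is bounded in terms of $M_0$. For $b$ large in terms of $M$, estimate~\eqref{close} therefore yields
\[
\|v\circ Y\|_3+\|Y\|_3+\|(\nabla Y)^{-1}\|_{L^\infty}\le C_0,
\]
with $C_0$ independent of $M$. Thus $Y(s)$ is a bi-Lipschitz diffeomorphism with $|Y(s,0)|\le C_0$. It follows that $\jb Y\approx\jb x$ and that $\|Y^{-1}\|_3$ is bounded, with constants independent of $M$. Since
\[
\ell\circ Y=\log\rho_0-\log\det\nabla Y,
\]
the claim follows from the chain rule.

We choose $M=\max\{M_1,M_2\}+1$, and then $b_0$ accordingly. By a continuity argument, $\cA\le M$ on $[0,S)$. Proposition~\ref{pA} then bounds $\cB$ and $E_J$ on $[0,S)$. If $\Tm$ were finite, this would contradict the blowup alternative of Proposition~\ref{ploc}. Hence $\Tm=\infty$ and $S=\frac1\nu$. Estimate~\eqref{G} follows from~\eqref{A2} and~\eqref{Dl}.

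Finally, the bounds~\eqref{G} and~\eqref{A1} are uniform in $\eps$, and $p$ is positive and independent of $\eps$. So all derivatives of $(\ell,v)$ are bounded on compact subsets of $[0,\frac1\nu)\times\R^N$, uniformly in $\eps$. Along a sequence $\eps\downarrow0$, we obtain in the limit a smooth solution for $\eps=0$ that satisfies~\eqref{G}.
\end{proof}

\section{Asymptotics for~\eqref{S}}\label{sA}

In this section $b\ge b_0$, and we consider the solutions given by Proposition~\ref{pG}. Recall that $\frac1\nu-s=\frac1\nu\lambda^{-\nu}$.

\begin{prop}\label{pAs}
There exists $\ell_\infty\in C^1(\R^N)$ such that
\begin{gather}
\|\ell(s)-\ell_\infty\|_{W^{1,\infty}}\le C\lambda^{-\nu},\label{As1}\\
C^{-1}\|\Omega(0)\|_{L^\infty}\le\lambda^{1-\nu}\|\Omega(s)\|_{L^\infty}\le C\|\Omega(0)\|_{L^\infty}.\label{As2}
\end{gather}
Let $V=b\lambda^{1-\nu}v$. As $s\uparrow\frac1\nu$, the field $V$ converges locally uniformly if $\gamma>1+\frac1N$, and $\Gamma^{-1}V\to-e^{(\gamma-1)\ell_\infty}\nabla\ell_\infty$ locally uniformly if $\gamma\le1+\frac1N$.
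\end{prop}

\begin{proof}
By~\eqref{G}, the function $\ell_s=-v\cdot\nabla\ell-\dv v$ is bounded in $W^{1,\infty}$, which gives~\eqref{As1}. The vorticity equation is linear in $\Omega$, and
\[
|D(\lambda^{1-\nu}\Omega)|\le C|\nabla v|\,|\lambda^{1-\nu}\Omega|.
\]
Estimate~\eqref{As2} follows by integrating along the flow $Y$.

Since $\|v\|_1\le C$, we have $|\nabla Y^{-1}|\le C$ and $|\partial_sY|+|\partial_sY^{-1}|\le C\jb\cdot$. So $Y(s)$ and $Y(s)^{-1}$ converge locally uniformly, as $s\uparrow\frac1\nu$, to mutually inverse homeomorphisms. We rewrite~\eqref{lag} in terms of $t$, using $ds/dt=b\lambda^{-1-\nu}$ and~\eqref{coef}:
\[
\frac d{dt}(V\circ Y)=b^2\lambda^{-2\nu}F\circ Y=-\lambda^{-N(\gamma-1)}\bigl(e^{(\gamma-1)\ell}\nabla\ell\bigr)\circ Y+O(\lambda^{-2}).
\]
By~\eqref{As1}, the function $(e^{(\gamma-1)\ell}\nabla\ell)\circ Y$ converges locally uniformly. If $N(\gamma-1)>1$, then the right-hand side is integrable in $t$, so $V\circ Y$ converges. Otherwise $\Gamma(t)\to\infty$, and we integrate and divide by $\Gamma(t)$. In both cases the limit is continuous, and we conclude by composing with $Y(s)^{-1}$.
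\end{proof}

\begin{prop}\label{pZ}
Let $(\ell_1,v_1)$ be the solution with parameter $\eps$, and $(\ell_2,v_2)$ the solution with parameter $0$. Then, for $0\le s<\frac1\nu$,
\[
\|e^{\ell_1}-e^{\ell_2}\|_{L^1}+\|e^{\ell_1/2}(v_1-v_2)\|_{L^2}\le C\eps^2b^{-2}.
\]
\end{prop}

\begin{proof}
We use the notation of the proof of Proposition~\ref{pU}. As there, $\ell$ and $v$ are bounded. By~\eqref{G} and~\eqref{coef}, we have $|\nabla Q_1|+|\nabla^2Q_1|\le C\eps^2b^{-2}$, and we treat the capillary force as a source term. If $\partial$ is the identity or a first order derivative, then
\begin{align*}
D\partial\ell+\dv\partial v&=O(|v|+|\nabla v|+|\nabla\ell|),\\
(D+\mu)\partial v+c^2\nabla\partial\ell&=O\bigl(|v|+|\nabla v|+c^2|\ell|+c^2|\nabla\ell|+\eps^2b^{-2}\bigr).
\end{align*}
Let $S=\sum_\partial\int\sigma(|\partial v|^2+c^2|\partial\ell|^2)$. The principal terms in $S'$ add up to
\[
-2\sum_\partial\int\sigma c^2\dv(\partial\ell\,\partial v),
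\]
which is $O(S)$ after integration by parts. Since $\mu\ge0$, $p'\le0$ and $\int\sigma\le C$, we obtain $S'\le CS+C\eps^4b^{-4}$. Hence $S\le C\eps^4b^{-4}$. Finally,
\[
\partial_s(e^{\ell_1}-e^{\ell_2})+\dv\bigl((e^{\ell_1}-e^{\ell_2})v_2\bigr)=-\dv(\sigma v),
\]
so that
\[
\|e^{\ell_1}-e^{\ell_2}\|_{L^1}\le\int_0^s\|\dv(\sigma v)\|_{L^1}\le C\int_0^sS^{1/2}\le C\eps^2b^{-2}.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{sP}

Let $b_0$ be given by Proposition~\ref{pG}, let $b\ge b_0$, and let $(\ell,v)$ be the corresponding solution of~\eqref{S}. Formula~\eqref{PC} defines a smooth solution $(\rho,u)$ of~\eqref{EK} on $[0,\infty)$ with initial value $(\rho_0,bw_0)$. By~\eqref{G}, the quantity $[\log\rho]_3+\|u\|_1$ is bounded on bounded time intervals. Uniqueness in this class is Proposition~\ref{pU}.

We set $\rho_\infty=e^{\ell_\infty}$. Since $\lambda^N\rho(t,\lambda y)=e^{\ell(s,y)}$, estimates~\eqref{T1a} follow from~\eqref{G} and~\eqref{As1}. Since $(\curl u)(t,\lambda y)=b\lambda^{-1-\nu}\Omega(s,y)$, estimate~\eqref{T1b} follows from~\eqref{As2}. The field $V$ of Theorem~\ref{T1} equals $b\lambda^{1-\nu}v$, so its behavior, and in particular~\eqref{T1c}, is given by Proposition~\ref{pAs}. Theorem~\ref{T1} is proved.

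With the notation of Proposition~\ref{pZ}, formula~\eqref{PC} gives
\[
\|\rho^\eps-\rho^0\|_{L^1}=\|e^{\ell_1}-e^{\ell_2}\|_{L^1},\qquad
\|\sqrt{\rho^\eps}(u^\eps-u^0)\|_{L^2}=b\lambda^{-\nu}\|e^{\ell_1/2}(v_1-v_2)\|_{L^2}.
\]
As $b\ge1$, estimate~\eqref{T2a} follows from Proposition~\ref{pZ}. Theorem~\ref{T2} is proved.

\end{document}
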